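\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calX{\mathcal{X}}
\def\calZ{\mathcal{Z}}
\def\e{\varepsilon}
\def\lR{\lambda_{\rm R}}
\def\lI{\lambda_{\rm I}}
\def\lIn{\lambda_{{\rm I},n}}
\DeclareMathOperator{\sn}{sn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A three-dimensional reduction for layer oscillations]{A three-dimensional reduction for very slow layer oscillations in a shadow reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ei, Miyamoto and Mori proved that the layer solutions of a shadow system with cubic nonlinearity undergo a Hopf bifurcation, and found the critical time constant and the period in closed form.
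We give a short proof of their theorems, for any number of layers and under the same hypotheses.
The linearized operator is the direct sum of a $3\times3$ matrix and a self-adjoint operator that does not depend on the time constant.
One identity between the coefficients and the roots of a cubic then gives the stability threshold, the period and the transversality condition.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu=\e^2u_{xx}+f(u)-\alpha\xi & \textrm{for}\ 0<x<1,\ t>0,\\
\displaystyle\tau\partial_t\xi=\int_0^1(\beta u-\gamma\xi)\,dx & \textrm{for}\ t>0,\\
u_x(0,t)=u_x(1,t)=0 & \textrm{for}\ t>0,
\end{cases}
\end{equation}
with $f(u):=u-u^3$ and positive constants $\e,\tau,\alpha,\beta,\gamma$.
It arises from an activator-inhibitor system when the diffusion coefficient of the inhibitor tends to infinity.

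For a finite diffusion coefficient, the stability of layers was analyzed by singular perturbation methods in \cite{NF87}, and their oscillation in \cite{NM89}.
For \eqref{sys} itself, Ei, Miyamoto and Mori \cite{EMM25} located a Hopf bifurcation exactly, without assuming that $\e$ is small.
Our purpose is to simplify the proof of their result.

\bigskip

We first fix the notation.
The functions $\sn$, $K$ and $E$ are recalled in the Appendix.
Let $n\ge1$ be an integer, let $0<\e<1/(n\pi)$, and let $k\in(0,1)$ be the unique solution of
\begin{equation}\label{k}
\sqrt{1+k^2}\,K(k)=\frac1{2n\e}.
\end{equation}
We write $K=K(k)$ and $E=E(k)$.
The $n$-layer stationary solutions of \eqref{sys} are $(u_n^\pm,0)$, where
\begin{equation}\label{un}
u_n^\pm(x):=\pm\sqrt{\frac{2k^2}{1+k^2}}\,\sn\bigl((2nx+1)K,k\bigr).
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the inner product of the complex space $L^2=L^2(0,1)$, and let $H^2_N:=\{\phi\in H^2(0,1);\ \phi'(0)=\phi'(1)=0\}$.
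The linearization of \eqref{sys} at $(u_n^\pm,0)$ is
\[
\calL\begin{pmatrix}\phi\\ \eta\end{pmatrix}
:=\begin{pmatrix}L\phi-\alpha\eta\\ (\beta\langle\phi,1\rangle-\gamma\eta)/\tau\end{pmatrix},
\qquad L:=\e^2\partial_{xx}+f'(u_n^\pm).
\]
It acts in $L^2\times\C$ with domain $H^2_N\times\C$, and its spectrum is denoted by $\sigma_\calL$.
The eigenvalues of $L$ on $H^2_N$ are $\mu_0>\mu_1>\cdots$, and $\calH_\pm:=\{\lambda\in\C;\ \pm{\rm Re}\,\lambda>0\}$.
We put
\begin{gather*}
\delta:=\frac{\alpha\beta}{\gamma},\qquad
b:=\left(\frac{1-k^2}{1+k^2}\right)^2,\qquad
m:=\frac1{1+k^2}\left(\frac{2E}{K}-1+k^2\right),\\
B:=2(\delta+2)-3\delta m,\qquad D:=B^2+24(\delta+2)b.
\end{gather*}
In this notation the three constants of \cite{EMM25} are
\begin{equation}\label{const}
\chi_n:=\frac bm,\qquad
\tau_n:=\frac{2(\delta+2)\gamma}{\sqrt D-B},\qquad
\lIn:=\left(\frac{\sqrt D-B-6b}{2}\right)^{1/2}.
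\end{equation}
We will see that $m>0$, and that $\lIn$ is real and positive if $\chi_n<\delta$.

The first theorem concerns one layer.

\begin{theorem}[{\cite[Theorem 1.2]{EMM25}}]\label{T1}
Let $n=1$, $0<\e<1/\pi$ and $\chi_1<\delta$.
Then $\tau_1$ is the only $\tau>0$ for which $\sigma_\calL$ meets $i\R$, and the following hold.\\
(i) For $0<\tau<\tau_1$ we have $\sigma_\calL\subset\calH_-$, and $(u_1^\pm,0)$ is stable.\\
(ii) For $\tau>\tau_1$ we have $\sigma_\calL\cap\calH_+\ne\emptyset$, and $(u_1^\pm,0)$ is unstable.\\
(iii) For $\tau$ near $\tau_n$, $\calL$ has exactly two non-real eigenvalues $\lR(\tau)\pm i\lI(\tau)$.
They are algebraically simple and of class $C^1$ in $\tau$, and
\[
\lR(\tau_n)=0,\qquad \lI(\tau_n)=\lIn>0,\qquad \lR'(\tau_n)>0.
\]
All other eigenvalues are negative.
A Hopf bifurcation takes place in the following sense.
\begin{itemize}
\item[(HB)] There is a $C^1$ curve $(u(r),\xi(r),\tau(r))$, $|r|<r_0$, of $2\pi/\kappa(r)$-periodic solutions of \eqref{sys}, equal to $(u_n^\pm,0,\tau_n)$ at $r=0$ and nonstationary for $r\neq0$.
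The function $\kappa$ is continuous and $\kappa(0)=\lIn$.
Up to time shifts, the curve contains all nonstationary periodic solutions near $(u_n^\pm,0,\tau_n)$.
Both $\kappa(r)$ and $\tau(r)$ are even, and replacing $r$ by $-r$ shifts the solution by half a period.
\end{itemize}
(iv) As $\e\to0$ with $\alpha,\beta,\gamma$ fixed,
\begin{align}
\frac{2\pi}{\lIn}&=\frac{\pi}{12}\sqrt{\frac{\delta+2}{\delta}}\,\frac{1}{(\sqrt2\,n\e)^{1/2}}\exp\left(\frac1{\sqrt2\,n\e}\right)(1+o(1)),\label{A1}\\
\tau_n&=\frac{\gamma(\delta+2)}{192}\exp\left(\frac{\sqrt2}{n\e}\right)(1+o(1)),\label{A2}\\
\chi_n&=\frac{16\sqrt2}{n\e}\exp\left(-\frac{\sqrt2}{n\e}\right)(1+o(1)).\label{A3}
\end{align}
In particular, $\chi_n<\delta$ for all small $\e$.
\end{theorem}

As in \cite{EMM25}, statement (HB) is the conclusion of \cite[Theorem I.8.2]{K04}.
Parts (iii) and (iv) are written with the index $n$ because they carry over to several layers.
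In that case the largest eigenvalue of $L$, which satisfies
\begin{equation}\label{A4}
\mu_0=96\exp\left(-\frac{\sqrt2}{n\e}\right)(1+o(1))\quad\textrm{as}\ \e\to0,
\end{equation}
also plays a role.
We call a solution {\it metastable} if its unstable eigenvalues have exponentially small real parts.

\begin{theorem}[{\cite[Theorem 1.3]{EMM25}}]\label{T2}
Let $n\ge2$, $0<\e<1/(n\pi)$ and $\chi_n<\delta$.
Then $\tau_n$ is the only $\tau>0$ for which $\sigma_\calL$ meets $i\R$, and the following hold.\\
(i) For every $\tau>0$ we have $0<\mu_1\in\sigma_\calL$, and $(u_n^\pm,0)$ is unstable.
For $0<\tau<\tau_n$ we have $\sigma_\calL\cap(i\R\cup\calH_+)\subset(0,\mu_1]$, so the solution is metastable.\\
(ii) For large $\tau$ we have $\sigma_\calL\subset(-\infty,\mu_0]$, so the solution is again metastable.\\
(iii) Theorem~\ref{T1}~(iii), including {\rm(HB)}, holds with ``are negative'' replaced by ``lie in $(-\infty,\mu_1]$''.\\
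(iv) Theorem~\ref{T1}~(iv) holds.
\end{theorem}

\bigskip

The proof in \cite{EMM25} eliminates $\eta$ and applies the Sherman--Morrison formula to the resulting nonlocal problem.
This leads to a cubic equation, but only away from the eigenvalues of $L$, which need a separate discussion.
Simplicity is then proved with adjoint eigenfunctions, and stability by continuation in $\tau$.

We keep $\eta$ and split the operator instead.
The function $w=1-(u_n^\pm)^2$ satisfies
\[
L1=3w-2,\qquad Lw=b.
\]
The coupling in $\calL$ involves only the constant function, so it acts only on the three-dimensional space ${\rm span}\{1,w\}\times\C$.
The cubic becomes the characteristic polynomial of a matrix, and therefore records multiplicities as well.
A single identity, \eqref{key} below, determines on which side of $i\R$ its roots lie for every $\tau>0$.
No resolvent, adjoint problem or continuation argument is needed.

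Several ingredients have earlier sources.
An equivalent form of $Lw=b$ appears in \cite{EMM25}, where it serves to compute $(L-\lambda)^{-1}1$, and the cubic is theirs up to a factor.
The explicit eigenvalues of $L$ are classical for the Lam\'e equation; see Wakasa \cite{W06}, and see \cite{WY15} for \eqref{A4}.
The closest precedent for the splitting is the work of Anastasio, Barreiro and Bronski \cite{ABB17} on a nonlocal Allen--Cahn equation, and we credit to it the idea that a rank one term built on the constants moves only two Lam\'e eigenvalues.
A related algebraic device underlies the explicitly solvable nonlocal eigenvalue problems of Nec and Ward \cite{NW13}.
Identity \eqref{key} is the cubic case of the Routh--Hurwitz criterion, whose use for Hopf bifurcation is described in \cite{L94}.
We use no result of these papers.
We quote only textbook facts on Sturm--Liouville problems, elliptic functions and linearized stability, together with the abstract Hopf theorem that \cite{EMM25} also quotes.

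Section~2 treats the scalar operator $L$.
Section~3 contains the splitting and the analysis of the cubic.
The asymptotic formulas are derived in Section~4, and the theorems are proved in Section~5.
Section~6 contains some remarks, and the Appendix lists the facts on elliptic functions that we use.

\section{Preliminaries}

From now on $u:=u_n^\pm$ and $w:=1-u^2$.
By \eqref{k}, \eqref{un} and \eqref{sn},
\begin{equation}\label{ode}
\e^2u''+uw=0,\qquad u'(0)=u'(1)=0.
\end{equation}
In $(0,1)$ the function $u$ has exactly $n$ zeros and $u'$ has exactly $n-1$.

\begin{proposition}\label{P1}
We have $w\in H^2_N$, $w>0$, $\langle w,1\rangle=m$, and
\begin{equation}\label{id}
L1=3w-2,\qquad Lw=b.
\end{equation}
In particular, $m>0$.
\end{proposition}

\begin{proof}
Clearly $w'=-2uu'$ vanishes at both ends, and $w\ge w(0)=\sqrt b$.
By \eqref{mean}, the mean of $u^2$ is $\frac{2}{1+k^2}(1-E/K)$, which equals $1-m$.
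The first identity in \eqref{id} says that $f'(u)=3w-2$.
By \eqref{ode}, the function $w^2-2\e^2u'^2$ is constant, and its value at $x=0$ is $b$.
Hence
\[
\e^2w''=-2\e^2u'^2+2u^2w=(b-w^2)+2(1-w)w=b-(3w-2)w,
\]
which is the second identity.
\end{proof}

We recall three facts on $\e^2\partial_{xx}+Q(x)$, with $Q$ real and continuous, under Neumann or Dirichlet conditions (see \cite[Chapter 4]{Z05}).
\begin{itemize}
\item[(S1)] The eigenvalues are simple and decrease to $-\infty$. If they are indexed from $0$, the eigenfunction of index $j$ has exactly $j$ zeros in $(0,1)$.
\item[(S2)] Adding a nonnegative continuous function, not identically zero, to $Q$ strictly increases every eigenvalue.
\item[(S3)] Each Neumann eigenvalue is strictly larger than the Dirichlet eigenvalue of the same index.
\end{itemize}

\begin{proposition}\label{P2}
We have $\mu_{n-1}>0>\mu_n$.
\end{proposition}

\begin{proof}
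Equation \eqref{ode} reads $(L+2u^2)u=0$.
Since $u$ has $n$ zeros, $0$ is the Neumann eigenvalue of index $n$ of $L+2u^2$, and (S2) gives $\mu_n<0$.
Differentiating \eqref{ode} gives $Lu'=0$.
Since $u'$ vanishes at both ends and has $n-1$ interior zeros, $0$ is the Dirichlet eigenvalue of index $n-1$ of $L$, and (S3) gives $\mu_{n-1}>0$.
\end{proof}

\section{Critical eigenvalues and Hopf bifurcation}

Let $V:=\operatorname{span}\{1,w\}$, which has dimension two.
By \eqref{id}, $L$ maps $V$ into itself.
Since $L$ is self-adjoint, it splits as $L|_V\oplus L^\perp$, where $L^\perp$ is self-adjoint in $V^\perp$.
Let $\Sigma$ be the spectrum of $L^\perp$, which does not depend on $\tau$.
We put $s:=\gamma/\tau$ and
\begin{equation}\label{g}
g(\lambda):=(\lambda+s)(\lambda^2+2\lambda-3b)+\delta s(\lambda+3m).
\end{equation}

\begin{lemma}\label{L1}
(i) We have $\calL=M\oplus L^\perp$, where $M$ is a $3\times3$ matrix with characteristic polynomial $g$. In particular,
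\begin{equation}\label{spec}
\sigma_\calL=\{\lambda\in\C;\ g(\lambda)=0\}\cup\Sigma,
\end{equation}
and the algebraic multiplicity of a non-real eigenvalue is its order as a root of $g$.\\
(ii) We have $\mu_0=\sqrt{1+3b}-1$. The set $\Sigma$ consists of the $n-1$ positive numbers $\mu_1,\dots,\mu_{n-1}$ and a sequence of negative numbers tending to $-\infty$.
\end{lemma}

\begin{proof}
(i) Write $L^2\times\C=(V\times\C)\oplus(V^\perp\times\{0\})$.
The first summand lies in the domain of $\calL$.
By Proposition~\ref{P1} it is invariant, and in the basis $(1,0)$, $(w,0)$, $(0,1)$ the operator $\calL$ has the matrix
\[
M=\begin{pmatrix}-2&b&-\alpha\\ 3&0&0\\ \beta/\tau&\beta m/\tau&-s\end{pmatrix}.
\]
Expanding along the last column and using $\alpha\beta/\tau=\delta s$, we get $\det(\lambda-M)=g(\lambda)$.
If $\phi\in H^2_N\cap V^\perp$, then $\langle\phi,1\rangle=0$, so $\calL(\phi,0)=(L^\perp\phi,0)$.

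(ii) The matrix of $L|_V$ is the upper left $2\times2$ block of $M$.
Its eigenvalues are the roots of $\mu^2+2\mu-3b$.
One is negative and the other is $\mu=\sqrt{1+3b}-1>0$.
The latter has the positive eigenfunction $\mu+3w$, so $\mu=\mu_0$ by (S1).
The eigenvalues of $L$ are simple, so $\Sigma$ consists of all of them except these two.
Now apply Proposition~\ref{P2}.
\end{proof}

It remains to locate the roots of $g$.

\begin{lemma}\label{L2}
Assume $\chi_n<\delta$. Then the following hold.\\
(i) For every $\tau>0$, $g$ has a negative root, and the real parts of the other two roots both have the sign of $\tau-\tau_n$.\\
(ii) For $\tau$ near $\tau_n$, these two roots are simple and have the form $\lR(\tau)\pm i\lI(\tau)$ with smooth $\lR$ and $\lI$.
Moreover $\lR(\tau_n)=0$, $\lI(\tau_n)=\lIn>0$, $\lR'(\tau_n)>0$, and
\begin{equation}\label{om}
\lIn^2=\frac{3s_n(\delta m-b)}{s_n+2},\qquad\textrm{where}\quad s_n:=\frac\gamma{\tau_n}.
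\end{equation}
(iii) For large $\tau$, all roots of $g$ are real and smaller than $\mu_0$.
\end{lemma}

\begin{proof}
(i) We have $g=\lambda^3+a_2\lambda^2+a_1\lambda+a_0$ with
\[
a_2=s+2,\qquad a_1=(\delta+2)s-3b,\qquad a_0=3s(\delta m-b).
\]
The assumption says that $a_0>0$.
Thus $g$ has a negative root $-c$, and
\[
g=(\lambda+c)(\lambda^2-2p\lambda+q),\qquad p\in\R,\quad q=a_0/c>0.
\]
The roots of the quadratic factor have product $q>0$ and sum $2p$, so their real parts have the sign of $p$.
Comparing coefficients gives $a_2=c-2p$, $a_1=q-2pc$ and $a_0=cq$.
Computing $a_0-a_1a_2$ from the two sets of expressions, we obtain
\begin{equation}\label{key}
2p\,(q+ca_2)=a_0-a_1a_2=-h(s),\qquad h(s):=(\delta+2)s^2+Bs-6b.
\end{equation}
Here $q+ca_2>0$.
Since $h(0)<0$, the quadratic $h$ has exactly one positive root, namely
\[
\frac{\sqrt D-B}{2(\delta+2)}=s_n.
\]
Therefore $p$ has the sign of $s_n-s$, which is the sign of $\tau-\tau_n$.

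(ii) At $\tau=\tau_n$ we have $p=0$, so the roots are $-c$ and $\pm i\sqrt q$, with $c=a_2$ and $q=a_1=a_0/a_2$.
Since $a_1=(\delta+2)s_n-3b=(\sqrt D-B-6b)/2$, this proves $\lIn=\sqrt q>0$ and \eqref{om}.
The three roots are distinct, so they depend smoothly on $\tau$ near $\tau_n$, and $\lR=p$.
We differentiate \eqref{key} in $\tau$ at $\tau_n$, where $p=0$ and $h'(s_n)=\sqrt D$.
This gives
\[
\lR'(\tau_n)=\frac{\gamma\sqrt D}{2\tau_n^2\,\{\lIn^2+(s_n+2)^2\}}>0.
\]

(iii) We have $g(0)>0$ and $g(\mu_0)=\delta s(\mu_0+3m)>0$.
As $s\to0$, $g(\lambda)$ tends to $\lambda(\lambda-\mu_0)(\lambda+2+\mu_0)$, which is negative at $\lambda=\mu_0/2$.
Hence, for large $\tau$, $g$ has two roots in $(0,\mu_0)$ besides its negative root.
\end{proof}

\section{Asymptotic formulas}

\begin{lemma}\label{L3}
For each fixed $n\ge1$, formulas \eqref{A1}--\eqref{A4} hold.
\end{lemma}

\begin{proof}
We write $y\sim z$ if $y/z\to1$ as $\e\to0$.
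By \eqref{k}, $k\to1$, and \eqref{lim} gives $1-k^2\sim16e^{-2K}$.
In particular $(1-k^2)K\to0$, so \eqref{k} yields $\sqrt2K=1/(2n\e)+o(1)$.
Since $E\to1$, it follows that
\[
b\sim64e^{-4K}\sim64\exp\left(-\frac{\sqrt2}{n\e}\right),\qquad m\sim\frac1K\sim2\sqrt2\,n\e.
\]
Consequently $b/m\to0$, and both $B$ and $\sqrt D$ tend to $2(\delta+2)$.
By \eqref{const}, \eqref{om} and Lemma~\ref{L1}~(ii),
\[
\chi_n=\frac bm,\qquad
\frac{\gamma}{\tau_n}=s_n=\frac{12b}{\sqrt D+B}\sim\frac{3b}{\delta+2},\qquad
\lIn^2\sim\frac{9\delta\,bm}{2(\delta+2)},\qquad
\mu_0\sim\frac{3b}{2}.
\]
Inserting the asymptotics of $b$ and $m$ gives the four formulas.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We use the Hopf bifurcation theorem of Crandall and Rabinowitz \cite{CR77} in the form of \cite[Theorem I.8.2]{K04}.

\begin{theorem}\label{Hopf}
Let $\calX\subset\calZ$ be real Banach spaces with continuous and dense embedding.
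Let $F$ be a $C^3$ map from a neighborhood of $(0,\tau_c)\in\calX\times\R$ to $\calZ$ with $F(0,\tau)=0$, and put $A(\tau):=D_zF(0,\tau)$.
Assume the following.
\begin{itemize}
\item[(a)] $A(\tau_c)$, with domain $\calX$, generates an analytic semigroup on $\calZ$ that is compact for $t>0$.
\item[(b)] $A(\tau)$ has an algebraically simple eigenvalue $\lambda(\tau)$, of class $C^1$ in $\tau$, with $\lambda(\tau_c)=i\kappa_0$, $\kappa_0>0$, and ${\rm Re}\,\lambda'(\tau_c)\ne0$.
\item[(c)] $ij\kappa_0$ is not an eigenvalue of $A(\tau_c)$ for any integer $j\neq\pm1$.
\end{itemize}
Then {\rm(HB)} holds for $dz/dt=F(z,\tau)$ at $(0,\tau_c)$, with $\kappa(0)=\kappa_0$.
\end{theorem}

Let $\calX$ and $\calZ$ be the spaces of real elements of $H^2_N\times\C$ and $L^2\times\C$.
If $z=(U,\xi)$ denotes the deviation from $(u,0)$, then \eqref{sys} becomes
\[
\frac{dz}{dt}=F(z,\tau):=\calL z-(3uU^2+U^3,\,0).
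\]
Since $H^1(0,1)$ is a Banach algebra, the nonlinear term is smooth on $H^1\times\R$ and vanishes to second order at $0$.
Hence $F$ is smooth on $\calX\times(0,\infty)$.
By Lemma~\ref{L1}, $\calL$ generates the semigroup $e^{tM}\oplus e^{tL^\perp}$.
It is analytic and compact for $t>0$, because $L^\perp$ is self-adjoint with simple eigenvalues tending to $-\infty$.
Thus (a) holds.

The same facts allow us to use the principle of linearized stability \cite[Theorems 5.1.1 and 5.1.3]{H81}.
It states that $(u,0)$ is asymptotically stable in $H^1\times\R$ if $\sup{\rm Re}\,\sigma_\calL<0$, and unstable if $\sigma_\calL$ meets $\calH_+$.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By \eqref{spec}, Lemma~\ref{L1}~(ii) and Lemma~\ref{L2}~(i) and (ii), the set $\sigma_\calL\cap(i\R\cup\calH_+)$ consists of $\mu_1,\dots,\mu_{n-1}$ (none if $n=1$) together with
\[
\begin{cases}
\textrm{no other point} & \textrm{if}\ 0<\tau<\tau_n,\\
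\textrm{the two points}\ \pm i\lIn & \textrm{if}\ \tau=\tau_n,\\
\textrm{two roots of $g$ in}\ \calH_+\ \textrm{(possibly equal)} & \textrm{if}\ \tau>\tau_n.
\end{cases}
\]
Moreover, $\sigma_\calL$ has only finitely many points in each right half-plane.
This proves the uniqueness of $\tau_n$, Theorem~\ref{T1}~(i) and (ii), and Theorem~\ref{T2}~(i).
Theorem~\ref{T2}~(ii) follows from \eqref{spec} and Lemma~\ref{L2}~(iii).
Metastability follows in both cases from $\mu_1<\mu_0$ and \eqref{A4}.

For $\tau$ near $\tau_n$, Lemma~\ref{L1}~(i) and Lemma~\ref{L2}~(ii) give the simple pair $\lR\pm i\lI$ with the stated properties.
The remaining spectrum consists of $\Sigma$ and the negative root of $g$.
It is therefore negative if $n=1$, and lies in $(-\infty,\mu_1]$ if $n\ge2$.
In particular (b) holds with $\tau_c=\tau_n$ and $\kappa_0=\lIn$, and (c) holds because $\sigma_\calL\cap i\R=\{\pm i\lIn\}$ at $\tau=\tau_n$.
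Theorem~\ref{Hopf} gives (HB), and part (iii) of both theorems is proved.
Part (iv) is Lemma~\ref{L3}.
\end{proof}

\section{Concluding remarks}

The proof also counts the unstable eigenvalues.
With multiplicity, there are $n-1$ of them for $\tau\le\tau_n$ and $n+1$ for $\tau>\tau_n$.

The hypothesis $\chi_n<\delta$ is sharp.
If $\delta\le\chi_n$, then $g(0)=a_0\le0$, so $\calL$ has a nonnegative eigenvalue for every $\tau$.
There is then no eigenvalue $i\omega$ with $\omega\in\R\setminus\{0\}$, since ${\rm Re}\,g(i\omega)=a_0-a_2\omega^2<0$.

In Theorem~\ref{Hopf} the period is one of the unknowns, so the local uniqueness concerns solutions whose period is also near $2\pi/\kappa_0$.
For \eqref{sys} this is no restriction.
Since $\pm i\lIn$ is the whole spectrum on $i\R$ at $\tau=\tau_n$, every periodic orbit close to the bifurcation point lies on a two-dimensional center manifold \cite[Chapter 2]{HI11}.
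There it is a simple closed curve traversed with angular velocity close to $\lIn$, so its minimal period is close to $2\pi/\lIn$.

\appendix
\section{Elliptic integrals and functions}

All facts in this appendix can be found in \cite{BF71}.
For $0\le k<1$,
\[
K(k):=\int_0^1\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}},\qquad
E(k):=\int_0^1\sqrt{\frac{1-k^2t^2}{1-t^2}}\,dt.
\]
The function $K$ increases from $\pi/2$ to $\infty$.
As $k\to1$,
\begin{equation}\label{lim}
E(k)\to1,\qquad K(k)-\log\frac{4}{\sqrt{1-k^2}}\to0.
\end{equation}
The function $y=\sn(x,k)$ is the solution of
\begin{equation}\label{sn}
y''+(1+k^2)y-2k^2y^3=0,\qquad y(0)=0,\quad y'(0)=1.
\end{equation}
It is odd, satisfies $y(x+2K)=-y(x)$, and increases from $0$ to $1$ on $[0,K]$.
It vanishes exactly at the even multiples of $K$, and $y'$ vanishes exactly at the odd multiples.
Finally, for every integer $j$,
\begin{equation}\label{mean}
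\int_{jK}^{(j+1)K}k^2\sn^2(x,k)\,dx=K-E.
\end{equation}

\end{document}
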